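\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Gap asymptotics of the directions in quasicrystals of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
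\maketitle

\begin{abstract}
\noindent The directions to the visible points of a planar cut-and-project set have a limiting gap distribution $F(s)$. For lattices, and for sets built from real quadratic fields, it is known that $F(s)\sim Cs^{-2}$. We find the tail exponent for every irreducible regular cut-and-project set whose window is a neighbourhood of the origin: $F(s)=s^{-r-1+o(1)}$, where $r$ is the rational rank of the associated homogeneous space. When the underlying group is special linear and the window is star-shaped, we prove that $F(s)\sim Cs^{-r-1}(\log s)^{r-1}$ with an explicit $C>0$. In the only other case the group is symplectic, and the logarithmic factor is present for small windows and absent for large ones. We also obtain the corresponding asymptotics in every dimension $d\geq3$.
\end{abstract}

\section{Introduction}

Let $\mc P\subset\R^2$ be locally finite. A point $x\neq0$ of $\mc P$ is \emph{visible} if no point of $\mc P$ lies strictly between $0$ and $x$, and $\widehat{\mc P}$ denotes the set of visible points. The directions of the visible points of norm less than $T$ cut the unit circle into arcs. The lengths of these arcs, rescaled to have mean one, are the \emph{normalised gaps}. If the proportion of normalised gaps that are at least $s$ tends to a limit $F(s)$ as $T\to\infty$, then $F$ is the \emph{limiting gap distribution} of $\mc P$.

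Boca, Cobeli and Zaharescu \cite{BCZ} computed $F$ for $\Z^2$. Baake, G\"otze, Huck and Jakobi \cite{BGHJ} proposed the gap distribution as a way of measuring order in aperiodic point sets, and studied it numerically. Marklof and Str\"ombergsson \cite{MSvis} proved that $F$ exists and is continuous for every regular cut-and-project set. Hammarhjelm \cite{Hmin} found the minimal gap in several examples, and in \cite{H} he proved that $F(s)=Cs^{-2}+O(s^{-17/8})$ for one Ammann--Beenker-like set. Hammarhjelm, Str\"ombergsson and Yu \cite{HSY} then proved $F(s)\sim Cs^{-2}$ for the Minkowski embedding of $\mc O_K^2$, with $K$ any real quadratic field, and any regular window that is a neighbourhood of the origin.

In all these cases the tail exponent is the same as for $\Z^2$. We determine the exponent in general, and find that the value $2$ is exceptional.

Let $\mc L\subset\R^n=\R^d\times\R^m$ be a lattice, with $d\geq2$, and let $\pi$ and $\pi_{\rm int}$ be the projections onto the two factors. We consider
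\[\mc P=\mc P(\mc W,\mc L):=\{\pi(y)\mid y\in\mc L,\ \pi_{\rm int}(y)\in\mc W\}\]
under the following \emph{standing assumptions}.
\begin{itemize}
\item The set is \emph{irreducible}: $\pi$ is injective on $\mc L$, and $\pi_{\rm int}(\mc L)$ is dense in $\R^m$.
\item The set is \emph{regular}: $\mc W$ is bounded and $\partial\mc W$ has measure zero.
\item We have $0\in\mc W^\circ$. Thus, as in \cite{H,HSY}, the observer sits at a point of $\mc P$.
\end{itemize}
We call $\mc W$ \emph{star-shaped} if $\overline{\mc W}\subset t\mc W^\circ$ for all $t>1$. Convex windows have this property.

Let $K$ be the set of $\alpha\in\R$ for which some linear map of $\R^n$ preserves $\Q\mc L$, $\R^d$ and $\R^m$, and acts on $\R^d$ as the scalar $\alpha$. This is a number field, and $k:=n/[K:\Q]$ is an integer with $k\geq d$ (see Theorem~\ref{thm-class}). We say that $\mc P$ has \emph{symplectic type} if $d=2$, $k>2$, and $\R^2$ and $\R^m$ are orthogonal for some non-zero alternating form which is rational on $\mc L$. Otherwise $\mc P$ has \emph{linear type}. The \emph{rank} of $\mc P$ is
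\[r:=k-1\quad\text{(linear type)},\qquad r:=k/2\quad\text{(symplectic type)}.\]
It is the $\Q$-rank of the homogeneous space attached to $\mc P$. Our main result, which is proved as Theorem~\ref{thm-main}, reads as follows.

\begin{thm*}
Let $\mc P\subset\R^2$ satisfy the standing assumptions and have rank $r$. The following hold as $s\to\infty$.
\begin{enumerate}
\item[(i)] If $\mc P$ has linear type, then $F(s)\asymp s^{-r-1}(\log s)^{r-1}$. If moreover $\mc W$ is star-shaped or $r=1$, then
\[F(s)\sim C_{\mc P}\,s^{-r-1}(\log s)^{r-1}\]
with an explicit constant $C_{\mc P}>0$.
\item[(ii)] If $\mc P$ has symplectic type, then
\[s^{-r-1}\ll F(s)\ll s^{-r-1}(\log s)^{r-1}.\]
For the window $t\mc W$, the upper bound is the true order for all sufficiently small $t>0$, and the lower bound is the true order for all sufficiently large $t$.
\end{enumerate}
\end{thm*}

In particular the gap distribution determines the rank, and its moment of order $p>0$ is finite exactly when $p<r+1$. The tail is quadratic if and only if $n=2[K:\Q]$. This case contains the cyclotomic model sets of every order of symmetry.

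Almost every lattice has $K=\Q$ and linear type, and so does every irreducible lattice when $n$ is an odd prime. For such a lattice and a star-shaped window we obtain
\begin{equation}\label{eq-generic}
F(s)\sim\frac{\mc J(\mc W)}{(m!)^2\,(m+1)!\;\zeta(2)\zeta(3)\cdots\zeta(n)}
\Bigl(\frac{\vol\mc W}{2\zeta(n)}\Bigr)^{m+1}\frac{(\log s)^{n-2}}{s^{n}}.
\end{equation}
Here $\mc J=1$ in dimension zero and, with $h_{\mc W}$ denoting the support function,
\[\mc J(\mc W):=\int_{S^{m-1}}h_{\mc W}(\beta)^{-2m}\,\mc J(\mc W\cap\beta^\perp)\,d\beta ,\]
where $d\beta$ is surface measure (counting measure on $S^0$). So the directions in the plane reveal the dimension of the lattice from which $\mc P$ was cut. For $n=3$ and a symmetric interval, \eqref{eq-generic} becomes $F(s)\sim\zeta(2)^{-1}\zeta(3)^{-3}s^{-3}\log s$.

For $d\geq3$, gaps are replaced by empty discs on the sphere of directions. We show in Theorem~\ref{thm-higher} that a disc of normalised volume $s$ is empty with limiting probability of order $s^{-r/(d-1)}$, again with an asymptotic formula for star-shaped windows. The logarithms are therefore particular to the plane. Unlike \cite{H,HSY}, we give no error terms. We also leave open the power of the logarithm for windows of intermediate size in the symplectic case.

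The mechanism is as follows. A large gap corresponds to a lattice that avoids the product of $\mc W$ and a large triangle. Such a lattice lies in widely spaced hyperplanes over $K$. If $r=1$, the hyperplane through the origin can miss the product. If $r>1$ it almost never does. It cuts out a smaller body of the same kind, so the lattice has to degenerate again, $r$ times in all. The $r-1$ intermediate scales are free, and they produce the logarithms.

The idea of bounding such probabilities by induction over hyperplane sections is due to Str\"ombergsson \cite[Proposition 1.1]{S}; see also \cite{MSasy}. Our Proposition~\ref{prop-upper} is an adelic version of that argument. We rely on the classification of the possible homogeneous spaces by R\"uhr, Smilansky and Weiss \cite{RSW}. As in \cite{HSY}, we study $G(s)=\int_s^\infty F$ and recover $F$ by monotonicity.

Section~\ref{sec-background} expresses $G(s)$ in terms of random adelic lattices and collects the tools we need. Section~\ref{sec-G} contains the estimates for $G(s)$. In Section~\ref{sec-F} we deduce the main theorem and compute the constant in \eqref{eq-generic}.

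\section{Background and set-up}\label{sec-background}

\subsection{The limit distributions of a cut-and-project set}

Vectors are rows. Let $S=\SL_d(\R)\times\{1\}$ act on $\R^d\times\R^m$. By Ratner's theorems, the closure $X$ of the orbit $\mc LS$ in the space of lattices is a homogeneous space with an invariant probability measure $\mu$. Let $\theta(\widehat{\mc P})>0$ be the density of $\widehat{\mc P}$, which exists by \cite[Theorem 1]{MSvis}. Let $\mathfrak C(s)\subset\R^d$ be an open right circular cone with apex $0$ and volume $s/\theta(\widehat{\mc P})$; for $d=2$ this is a triangle. Put
\[G(s):=\mu\bigl(\{\mc L'\in X\mid \mc L'\cap(\mathfrak C(s)\times\mc W)=\emptyset\}\bigr).\]
Consider a randomly centred disc in $S^{d-1}$ which contains on average $s$ directions of visible points of norm less than $T$. By \cite[Theorems 2 and 4]{MSvis}, the probability that it contains none tends to $G(s)$ as $T\to\infty$. For $d=2$ the function $F$ is continuous and non-increasing, and
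\begin{equation}\label{eq-FG}
F(s)=-G'(s);
\end{equation}
see \cite[Corollary 3 and Section 11]{MSvis}.

\subsection{The adelic model}

For a number field $K\subset\R$, write $K_\infty=K\otimes\R$. The inclusion $K\subset\R$ singles out a factor $\R^k$ of $K_\infty^k$, which we list first.

\begin{thm}[{R\"uhr--Smilansky--Weiss \cite[Theorem 1.1 and Section 3]{RSW}}]\label{thm-class}
The set $K$ of the introduction is a number field. Let $\bG$ be $\SL_k$ or $\Sp_k$ over $K$, according to the type of $\mc P$. There are a $\Z$-lattice $\mc M\subset K^k$ of full rank and a linear isomorphism $\iota:\R^n\to K_\infty^k$ with the following properties. The map $\iota$ takes $\R^d$ onto the first $d$ coordinates and $\R^m$ onto the remaining ones, and it takes $\mu$ to the invariant probability measure on the orbit $\mc M\,\bG(K_\infty)$.
\end{thm}

Here $\Sp_k$ is the group of the form $\omega(x,y)=\sum_i(x_{2i-1}y_{2i}-x_{2i}y_{2i-1})$.

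We indicate why the field and the type in this classification are the ones defined in the introduction. The space $X$ is an orbit of $\mathbf H(\R)^\circ$, where $\mathbf H$ is the smallest $\Q$-subgroup of $\SL(\Q\mc L)$ containing $S$ \cite[Section 2.3]{RSW}. An $S$-invariant subspace either contains $\R^d$ or lies in $\R^m$. Hence the irreducibility of $\mc P$ implies that $\mathbf H$ acts irreducibly on $\Q\mc L$, and its commutant is a division algebra. The commutant consists of the rational maps that commute with $S$, and these act on $\R^d$ by scalars. It is therefore isomorphic to $K$, and $\Q\mc L\cong K^k$. The classification says that $\mathbf H$ is the restriction of scalars of $\SL_k$, or, when $d=2$, of $\Sp_k$. For $k>2$ only the latter preserves a non-zero alternating form. Finally, an element of $\bG(\R)$ puts the $S$-invariant splitting of $\R^k$ in standard position.

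Write the adele ring of $K$ as $\A=\R\times\A'$, where $\R$ is the distinguished place. An adelic vector thus has a \emph{real part} and an \emph{$\A'$-part}. We write points of $\A^k$ as
\[(p,z,w)\in\R^d\times\R^{k-d}\times\A'^k,\]
and for $C\subset\A^k$ and $s>0$ we set
\[C(s):=\{(s^{1/d}p,z,w)\mid(p,z,w)\in C\}.\]
A \emph{lattice} in $\A^k$ is a set $\Lambda=K^kg$ with $g\in\mathrm{GL}_k(\A)$. It is \emph{Haar random} if $g$ is distributed according to the invariant probability measure on $\bG(K)\backslash\bG(\A)$. For such $\Lambda$ let
\[\Phi(C):=\PP(\Lambda\cap C=\emptyset).\]

Let $\widehat{\mc M}$ be the closure of $\mc M$ in the finite adeles. By strong approximation \cite[Theorem 7.12]{PR}, the points of $\Lambda$ with finite part in $\widehat{\mc M}$ project to a lattice in $K_\infty^k$ whose law is the invariant measure on $\mc M\,\bG(K_\infty)$. Hence
\begin{equation}\label{eq-GPhi}
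G(s)=\Phi(Z(s)),\qquad Z:=\iota(\mathfrak C(1)\times\mc W^\circ)\times\widehat{\mc M}.
\end{equation}
We have replaced $\mc W$ by $\mc W^\circ$, which is allowed by \eqref{eq-cont} below.

\subsection{Short dual vectors}

Call $\s\in\A'^k$ \emph{primitive} if all its components $\s_v$ are non-zero and $\|\s_v\|_v=1$ for almost all $v$. The height $H(\s)=\prod_v\|\s_v\|_v$, taken over the places of $\A'$, is bounded on compact sets. By the product formula, $H(\alpha\s)=|\alpha|^{-1}H(\s)$ for $\alpha\in K^\times$.

The group $K^\times$ is discrete and cocompact in $\A'^\times$. So we can fix a relatively compact Borel set $\Omega=\Omega_k$ of representatives for the primitive vectors modulo $K^\times$, on which $H\asymp1$. For $k\geq2$ we can take $\Omega$ inside the orbit of a basis vector under a compact subset of $\bG(\A')$.

Let $\Lambda^*=\{\xi\in\A^k\mid x\cdot\xi\in K\text{ for all }x\in\Lambda\}$. We regard its elements as linear forms, and we call $\xi$ \emph{normalised} if its $\A'$-part lies in $\Omega$. Every $K$-line in $\Lambda^*$ contains exactly one normalised vector.

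\begin{lem}\label{lem-flat}
Let $k\geq1$ and let $\Lambda\subset\A^k$ be any lattice.
\begin{enumerate}
\item[(a)] If $0\neq\xi\in\Lambda^*$ has $\A'$-part in a compact set $U^*$, then its normalised multiple $\alpha\xi$ satisfies $|\alpha|\ll_{U^*}1$.
\item[(b)] Let $U$ be a neighbourhood of $0$ in $\A'^k$ and let $B\subset\R^k$ be a symmetric convex body. If $\Lambda$ misses a translate of $B\times U$, then $\Lambda^*$ contains a normalised vector whose real part is $O_U(1)$ on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\s$ is the $\A'$-part of $\xi$, then $|\alpha|=H(\s)/H(\alpha\s)$. This proves (a).

For (b), we may assume that $U=U_\infty\times U_f$, where $U_\infty$ is a ball and $U_f$ is a compact open subgroup. The points of $\Lambda$ with finite part in a given coset of $U_f$ project to a translate of a $\Z$-lattice $\Lambda_0\subset K_\infty^k$. Thus a translate of $\Lambda_0$ misses $B\times U_\infty$. By the transference theorem \cite[Chapter XI]{C}, there is a non-zero real linear form which is integral on $\Lambda_0$ and bounded on $B\times U_\infty$ in terms of the dimension only. This form defines a character of $\A^k/(\Lambda+U_f)\cong K_\infty^k/\Lambda_0$. By the duality between $\A/K$ and $K$, the character is given by some $\xi\in\Lambda^*\setminus\{0\}$. The real part of $\xi$ is $O(1)$ on $B$, and its $\A'$-part lies in a compact set depending only on $U$. Now apply (a).
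\end{proof}

Let $k\geq2$. Normalise Haar measure on $\A^k$ so that $K^k$ has covolume one, and write it as the product of Lebesgue measure on $\R^k$ and a measure $d\s$. We use Weil's adelic form of Siegel's mean value theorem \cite[Chapter III]{W}: for measurable $f\geq0$,
\begin{equation}\label{eq-siegel}
\EE\sum_{\xi\in\Lambda^*\setminus\{0\}}f(\Lambda,\xi)=\int_{\A^k}\EE_\xi f(\Lambda,\xi)\,d\xi .
\end{equation}
The conditional law $\PP_\xi$ is that of $K^khg_\xi$. Here $g_\xi\in\bG(\A)$ satisfies $\xi(xg_\xi)=x_k$, and $h$ is Haar distributed on the adelic quotient of the stabiliser of the form $x_k$. Formula \eqref{eq-siegel} follows by unfolding, since $\bG$ and the stabiliser both have Tamagawa number one.

The stabiliser is the semidirect product of a unipotent group with $\SL_{k-1}$ or $\Sp_{k-2}$. So under $\PP_\xi$ the following hold.
\begin{itemize}
\item If $\bG=\SL_k$, then $\Lambda\cap\ker\xi$ is Haar random for $\SL_{k-1}$, in the coordinates $y\mapsto(y,0)g_\xi$.
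\item If $\bG=\Sp_k$, then $\xi=\omega(\cdot,v)$ for some $v\in\Lambda$, and $(\Lambda\cap v^\perp)/Kv$ is Haar random for $\Sp_{k-2}$, in any symplectic coordinates on $v^\perp/\A v$.
\end{itemize}
Since $\Lambda$ and $\Lambda^*$ have the same law, \eqref{eq-siegel} also gives, for sets not containing $0$,
\begin{equation}\label{eq-cont}
|\Phi(C)-\Phi(C')|\leq\vol(C\triangle C').
\end{equation}

\section{Asymptotics of $G(s)$}\label{sec-G}

Throughout this section, $Q\subset\R^d$ is a non-empty open convex cone whose closure contains no line. We put
\[Q^+:=\{a\in\R^d\mid a\cdot p>0\text{ for all }p\in\overline Q\setminus\{0\}\}.\]

\subsection{Linear type: an upper bound}

Let $\bG=\SL_k$ with $k\geq d$. Define
\[f_k(s):=\begin{cases}(1+s)^{-(k-1)}\log^{k-2}(2+s)&\text{if }d=2,\\ (1+s)^{-(k-1)/(d-1)}&\text{if }d\geq3.\end{cases}\]
Given $s$, we write dual vectors in the form
\[\xi=(s^{-1/d}a,b,\s),\qquad d\xi=s^{-1}\,da\,db\,d\s .\]
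The image of $C(s)$ under $\xi$ is then the image of $C$ under $(a,b,\s)$. We call $\xi$ \emph{$M$-short} if $|a|,|b|\leq M$ and $\s\in\Omega$.

For $\s\in\Omega$ choose a matrix $g_\s$, from a fixed compact subset of $\SL_k(\A')$, with $(wg_\s)\cdot\s=w_k$. We use $w\mapsto(w,0)g_\s$ as coordinates on $\ker\s$.

Suppose that $k>d$ and $b\neq0$. Write
\[b=\e\beta,\qquad \e>0,\quad|\beta|=1,\qquad u:=\e^{d-1}s,\]
and choose an isometry $z\mapsto z_\beta$ from $\R^{k-d-1}$ onto $\beta^\perp$. For $C\subset\A^k$ define
\begin{equation}\label{eq-section}
C^\e:=\bigl\{(p,z,w)\in\A^{k-1}\bigm| \bigl(\e p,\ z_\beta-(a\cdot p)\beta,\ (w,0)g_\s\bigr)\in C\bigr\}.
\end{equation}

\begin{lem}\label{lem-section}
After changing the sign of the first row of $g_\s$ if necessary, in a way that depends only on $\beta$, the following holds. There is an isomorphism $\psi:\A^{k-1}\to\ker\xi$ such that $\psi^{-1}(C(s))=C^\e(u)$ for every $C$, and such that $\Lambda':=\psi^{-1}(\Lambda)$ is Haar random under $\PP_\xi$.
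\end{lem}

\begin{proof}
Define $\psi$ by
\[\psi(u^{1/d}p,z,w):=\bigl(s^{1/d}\e p,\ z_\beta-(a\cdot p)\beta,\ (w,0)g_\s\bigr).\]
It maps onto $\ker\xi$ and has the first property. Complete $\psi$ to a $k\times k$ matrix by the row $(0,\beta/\e,(0,1)g_\s)$, on which $\xi=1$. The real part of this matrix has determinant $\pm(\e^ds/u)\e^{-1}=\pm1$, with a sign that depends only on $\beta$. We give $g_\s$ the same determinant. The matrix is then an admissible $g_\xi$, up to a left factor $\mathrm{diag}(-1,1,\dots,1)\in\mathrm{GL}_k(K)$, which does not affect the law of the lattice.
\end{proof}

For a neighbourhood $N$ of $0$ in $\A^k$, let $N_Q:=N\cap\{p\in Q\}$. If $\xi$ is $M$-short, then \eqref{eq-section} shows that
\begin{equation}\label{eq-contain}
(N_Q)^\e\supset N'_Q,
\end{equation}
where $N'$ is a neighbourhood of $0$ in $\A^{k-1}$ that depends only on $N$ and $M$.

\begin{prop}\label{prop-upper}
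Fix $N$, $M\geq1$ and $s_0>0$.
\begin{enumerate}
\item[(a)] If $k>d$ and $\xi$ is $M$-short, then $\PP_\xi(\Lambda\cap N_Q(s)=\emptyset)\ll f_{k-1}(u)$.
\item[(b)] Let $s\geq s_0$ and let $Y\subset\R^d$ be a Borel set. The probability that $\Lambda$ misses $N_Q(s)$ and has an $M$-short dual vector with $a\in Y$ is $\ll\vol(Y)f_k(s)$.
\item[(c)] We have $\Phi(N_Q(s))\ll f_k(s)$ for all $s>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $N_Q(s)$ contains a translate of $\{|p|<\delta s^{1/d},\,|z|<\delta\}\times U$, for some fixed $\delta$ and $U$. By Lemma~\ref{lem-flat}(b), a lattice that misses it has an $M$-short dual vector, provided that $M$ is large in terms of $N$ and $Q$. So (b) implies (c).

For $k=d$, (b) is immediate from \eqref{eq-siegel}. Let $k>d$ and argue by induction. Part (a) follows from Lemma~\ref{lem-section}, \eqref{eq-contain} and (c) for $k-1$. In polar coordinates,
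\begin{equation}\label{eq-polar}
s^{-1}db=s^{-1}\e^{k-d-1}\,d\e\,d\beta=\frac{1}{d-1}\,s^{-\frac{k-1}{d-1}}\,u^{\frac{k-d}{d-1}-1}\,du\,d\beta .
\end{equation}
By \eqref{eq-siegel} and (a), the probability in (b) is therefore
\[\ll\vol(Y)\,s^{-\frac{k-1}{d-1}}\int_0^{M^{d-1}s}u^{\frac{k-d}{d-1}-1}f_{k-1}(u)\,du .\]
The integral converges at $0$. If $d\geq3$, the integrand is $O(u^{-1-(d-2)/(d-1)})$ at infinity, so the integral is bounded. If $d=2$, the integrand is $O(u^{-1}\log^{k-3}u)$ at infinity, so the integral is $O(\log^{k-2}(2+s))$.
\end{proof}

\subsection{Linear type: an asymptotic formula}

We need a class of sets that contains $Z$ and is closed under taking limits of the sections \eqref{eq-section}.

\begin{defn}
A \emph{wedge} in $\A^k$ is a set
\[C=\{x=(p,z,w)\mid p\in Q,\ \rho(x_\infty)<1,\ x_f\in D\}.\]
Here $x_\infty$ and $x_f$ are the archimedean and finite parts of $x$, and $D$ is a compact open subgroup. The \emph{gauge} $\rho:K_\infty^k\to[0,\infty)$ is continuous, positively homogeneous of degree one, and positive on $\{p\in\overline Q\}\setminus\{0\}$. We write $C_j\to C$ if the wedges $C_j$ and $C$ have the same $D$ and their gauges converge locally uniformly.
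\end{defn}

A wedge is open and bounded, and it contains some $N_Q$. Let $tC$ denote the dilate of $C$ by $t$ in the archimedean coordinates. If $C_j\to C$ and $t>1$, then
\begin{equation}\label{eq-sandwich}
t^{-1}C\subset C_j\subset tC\quad\text{for all large }j.
\end{equation}

If $C$ is a wedge, then so is $C^\e$. For $a\in\pm Q^+$, let $C^{a,\beta,\s}$ be the wedge with the same finite part as $C^\e$ and with gauge
\[\rho\bigl(0,\ z_\beta-(a\cdot p)\beta,\ ((w,0)g_\s)_\infty\bigr).\]
This gauge has the required positivity, because $a\cdot p\neq0$ on $\overline Q\setminus\{0\}$. Clearly
\begin{equation}\label{eq-seclimit}
C_j\to C\ \text{ and }\ \e_j\to0\quad\Longrightarrow\quad C_j^{\e_j}\to C^{a,\beta,\s}.
\end{equation}
Finally let
\[\mc E(C):=\{(a,\s)\in(\pm Q^+)\times\Omega\mid\text{the image of $C$ under $(a,0,\s)$ does not meet }K\}.\]

The next lemma shows that, to leading order, the hyperplanes $\xi=\alpha$ with $\alpha\neq0$ impose only the condition $(a,\s)\in\mc E(C)$. Let $\nu$ be the number of $M$-short vectors in $\Lambda^*$, and let $I(\cdot)$ denote an indicator.

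\begin{lem}\label{lem-layers}
Let $C_j\to C$ be wedges and let $s_j\to\infty$. Fix $(a,\s)$, with $|a|\leq M$ and $\s\in\Omega$, outside a certain null set that depends only on $C$. If $k>d$, also fix $\beta$, and let $\e_j\to0$ be such that $u_j=\e_j^{d-1}s_j$ is bounded away from $0$. Put $\xi_j=(s_j^{-1/d}a,\e_j\beta,\s)$. Then
\[\EE_{\xi_j}\frac{I(\Lambda\cap C_j(s_j)=\emptyset)}{\nu}=
\begin{cases}I((a,\s)\in\mc E(C))+o(1)&\text{if }k=d,\\[2pt]
I((a,\s)\in\mc E(C))\,\Phi(C_j^{\e_j}(u_j))+o(f_{k-1}(u_j))&\text{if }k>d.\end{cases}\]
\end{lem}

\begin{proof}
We drop the index $j$ from $s$, $\e$, $u$ and $\xi$. We discard the null set on which $a\in\pm\partial Q^+$; in particular $a\neq0$. Let $B$ be the intersection of $\{|p|<s^{1/d},\,|z|<1\}$ with the kernel of the real part of $\xi$. Call $\Lambda$ \emph{$R$-degenerate} if the lattice $\Lambda\cap\ker\xi$ has a normalised dual vector whose real part is bounded by $R$ on $B$.

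\emph{Step 1: degenerate lattices are negligible.} Fix $R\geq1$, and suppose first that $k>d$. Write a dual vector of $\Lambda'$ as $(u^{-1/d}a',b',\s')$. If it is bounded by $R$ on $\psi^{-1}(B)$, then $|b'|\leq R$, and $|a'\cdot p|\leq R$ whenever $|\e p|<1$ and $|a\cdot p|<1$. Thus $|a'|\leq RM$ and $\dist(a',\R a)\leq R\e$, which confines $a'$ to a set of volume $O(\e^{d-1})$. By \eqref{eq-contain}, \eqref{eq-sandwich} and Proposition~\ref{prop-upper}(b) for $k-1$,
\[\PP_\xi\bigl(\Lambda\text{ is $R$-degenerate and }\Lambda'\cap C_j^\e(u)=\emptyset\bigr)\ll\e^{d-1}f_{k-1}(u)=o(f_{k-1}(u)).\]

If $k=d$, we may take the real coordinate map onto $a^\perp$ to be an isometry multiplied by $(|a|s^{-1/d})^{1/(d-1)}$. In these coordinates $\Lambda\cap\ker\xi$ is Haar random, and $B$ is a ball whose radius tends to infinity. For each lattice, the real parts of the normalised dual vectors are bounded away from zero. Hence the probability of $R$-degeneracy tends to $0$.

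\emph{Step 2: if $R$ is large and $\Lambda$ is not $R$-degenerate, then $\nu=1$.} A second $M$-short vector would not lie in $K\xi$, so it would restrict to a non-zero dual vector of $\Lambda\cap\ker\xi$. The real part of this restriction is at most $2M$ on $B$, and its $\A'$-part lies in a fixed compact set. Lemma~\ref{lem-flat}(a) then shows that $\Lambda$ is $R$-degenerate.

\emph{Step 3: the case $(a,\s)\notin\mc E(C)$.} In this case $(a,0,\s)$ takes a value $\alpha\in K$ at some point $x\in C$. For $a\in\pm Q^+$ this is the definition of $\mc E(C)$. For the other $a$ there is $p\in Q$ with $a\cdot p=0$, and we take $\alpha=0$ and $x$ a small multiple of $(p,0,0)$.

By \eqref{eq-sandwich}, a fixed neighbourhood of $x$ lies in $C_j$ for all large $j$. Moving the $p$-coordinate of $x$ by $O(\e)$ gives a point at which $(a,\e\beta,\s)$ equals $\alpha$. Hence $C_j(s)\cap\{\xi=\alpha\}$ contains a translate of $\delta B\times U$, with fixed $\delta>0$ and a fixed neighbourhood $U$ of $0$ in $\ker\s$. Since $\xi(\Lambda)=K$, the set $\Lambda\cap\{\xi=\alpha\}$ is a translate of $\Lambda\cap\ker\xi$. By Lemma~\ref{lem-flat}(b), every $\Lambda$ that misses $C_j(s)$ is therefore $R$-degenerate, for some fixed $R$. Step 1 now gives the claim.

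\emph{Step 4: the case $(a,\s)\in\mc E(C)$.} We may assume that $(a,\s)\in\mc E(tC)$ for some $t>1$. Indeed, dilating $C$ has the same effect on the image as dilating the archimedean coordinates of $(a,\s)$. So the exceptional pairs meet each dilation orbit at most once, and they form a null set.

We claim that $\xi(C_j(s))\cap K^\times=\emptyset$ for all large $j$. Suppose not. The sets $\xi(C_j(s))$ are uniformly bounded and $K$ is discrete in $\A$. So along a subsequence there are points $(p_j,z_j,w_j)\in C_j$ at which $(a,\e_j\beta,\s)$ takes one fixed value $\alpha\in K^\times$. Then $a\cdot p_j=\alpha+O(\e_j)$. Multiplying $p_j$ by a suitable factor $1+O(\e_j)$, we obtain for large $j$ a point of $tC$ at which $(a,0,\s)$ equals $\alpha$. This is a contradiction.

Thus $\Lambda$ misses $C_j(s)$ if and only if $\Lambda\cap\ker\xi$ does. For $k=d$ this always happens, since $a\in\pm Q^+$. For $k>d$ it has probability $\Phi(C_j^\e(u))$, by Lemma~\ref{lem-section}. By Steps 1 and 2, the factor $\nu^{-1}$ only affects the error term.
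\end{proof}

We now define the constant $c(C)$ of a wedge $C\subset\A^k$. If $k=d$, let
\begin{equation}\label{eq-c0}
c(C):=\int_{\mc E(C)}da\,d\s .
\end{equation}
If $k>d=2$, let recursively
\begin{equation}\label{eq-c2}
c(C):=\frac1{k-2}\int_{\mc E(C)}\int_{S^{k-3}}c(C^{a,\beta,\s})\,d\beta\,da\,d\s .
\end{equation}
If $k>d\geq3$, let
\begin{equation}\label{eq-c3}
c(C):=\frac1{d-1}\int_{\mc E(C)}\int_{S^{k-d-1}}\int_0^\infty u^{\frac{k-d}{d-1}-1}\,\Phi(C^{a,\beta,\s}(u))\,du\,d\beta\,da\,d\s .
\end{equation}

\begin{prop}\label{prop-asymp}
For every wedge $C$ we have $0<c(C)<\infty$. If $C_j\to C$ and $s_j\to\infty$, then
\[\Phi(C_j(s_j))\sim c(C)f_k(s_j).\]
If $k=d$, then $\Phi(C(s))\sim c(C)s^{-1}$, with $0<c(C)<\infty$, holds more generally for every bounded open set $C\subset\{p\in Q\}$ that contains some $N_Q$.
\end{prop}

\begin{proof}
Write $s=s_j$. Take $M$ so large that every lattice missing $C_j(s)$ has $\nu\geq1$; this is possible as in the proof of Proposition~\ref{prop-upper}. Then \eqref{eq-siegel} gives the identity
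\begin{equation}\label{eq-exact}
\Phi(C_j(s))=\frac1s\int_\Omega\int_{|a|\leq M}\int_{|b|\leq M}\EE_\xi\frac{I(\Lambda\cap C_j(s)=\emptyset)}{\nu}\,db\,da\,d\s .
\end{equation}
We divide by $f_k(s)$ and pass to the limit in each of the three cases.

If $k=d$, there is no $b$-integral, and Lemma~\ref{lem-layers} and bounded convergence apply directly.

If $k>d\geq3$, use the variables in \eqref{eq-polar}. Proposition~\ref{prop-upper}(a) supplies an integrable majorant. For fixed $u$ we have $\e\to0$. If $(a,\s)\in\mc E(C)$, then $\Phi(C_j^\e(u))\to\Phi(C^{a,\beta,\s}(u))$ by \eqref{eq-seclimit}, \eqref{eq-sandwich} and \eqref{eq-cont}. So Lemma~\ref{lem-layers} identifies the pointwise limit as the integrand of \eqref{eq-c3}.

If $k>d=2$, we use induction on $k$. By Proposition~\ref{prop-upper}(a), the ranges $\e<1/s$ and $\e>1$ contribute $O(s^{-(k-1)}\log^{k-3}s)$ to \eqref{eq-exact}, which is negligible. In the remaining range put $\e=s^{-t}$ with $0<t<1$. Then $u=s^{1-t}$ and $db=\e^{k-2}\log s\,dt\,d\beta$. The quantity
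\[\frac{s^{-1}\e^{k-2}(\log s)\,f_{k-1}(u)}{f_k(s)}\]
is uniformly bounded, and it tends to $(1-t)^{k-3}$. For fixed $t$ we have $\e\to0$ and $u\to\infty$. By Lemma~\ref{lem-layers}, \eqref{eq-seclimit} and the induction hypothesis, the integrand of \eqref{eq-exact} divided by $f_{k-1}(u)$ tends almost everywhere to $c(C^{a,\beta,\s})$ on $\mc E(C)$ and to $0$ off $\mc E(C)$. This ratio is bounded, by Proposition~\ref{prop-upper}(a). So bounded convergence applies, and $\int_0^1(1-t)^{k-3}dt=1/(k-2)$.

In each case the limit is finite, and it equals the integral defining $c(C)$ restricted to $|a|\leq M$. The limit cannot depend on $M$, so it equals $c(C)$.

Since $K$ is discrete in $\A$, the set $\mc E(C)$ contains every pair with $\s\in\Omega$ and $a\in Q^+$ sufficiently small. The integrand in \eqref{eq-c2} is positive by induction, and the integrand in \eqref{eq-c3} is positive for small $u$ by \eqref{eq-cont}. Hence $c(C)>0$.

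For the last assertion, take $k=d$ and $C_j=C$. Then $\xi(C(s))$ is exactly the image of $C$ under $(a,\s)$, so the claim in Step 4 of Lemma~\ref{lem-layers} is trivial. The rest of the argument uses only the stated properties of $C$.
\end{proof}

\begin{thm}\label{thm-higher}
Let $\mc P\subset\R^d$ satisfy the standing assumptions and have linear type and rank $r$. The type is always linear when $d\geq3$. As $s\to\infty$,
\[G(s)\asymp\begin{cases}s^{-r}(\log s)^{r-1}&\text{if }d=2,\\ s^{-r/(d-1)}&\text{if }d\geq3.\end{cases}\]
If $\mc W$ is star-shaped or $k=d$, the ratio of the two sides tends to $c(Z)\in(0,\infty)$.
\end{thm}

\begin{proof}
We have $\iota(\mathfrak C(1))=\{p\in Q\mid\ell\cdot p<1\}$ for some cone $Q$ and some $\ell\in Q^+$. If $\mc W$ is star-shaped, then $\iota(\mc W^\circ)=\{\rho_0<1\}$ for a continuous gauge $\rho_0$, and $Z$ is a wedge with gauge $\max(|\ell\cdot p|,\rho_0)$. So \eqref{eq-GPhi} and Proposition~\ref{prop-asymp} give the asymptotic formula in both of the stated cases. A general window lies between two balls centred at $0$, which gives the order of magnitude.
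\end{proof}

\subsection{Symplectic type: upper bounds}

Now let $d=2$ and $\bG=\Sp_{2r}$. The induction passes to a quotient of the hyperplane section, and points of the quotient must be lifted back. To leave room for this we remove a margin from the sector. For $A\geq0$, $R>0$ and a neighbourhood $U$ of $0$ in $\A'^{2r}$, let
\[B_s=B_s(A,R,U):=\bigl\{(p,z,w)\bigm| |p|<\sqrt s,\ \dist(p,\R^2\setminus Q)>A/\sqrt s,\ |z|<R,\ w\in U\bigr\}.\]

For large $s$ this set contains a translate of $\{|p|<\delta\sqrt s,\,|z|<R\}\times U$, with $\delta=\delta(Q)$. We identify $\Lambda^*$ with $\Lambda$ by means of $\omega$. By Lemma~\ref{lem-flat} there is $M=M(Q,U)\geq1$ such that, for large $s$, every $\Lambda$ missing $B_s$ contains a vector
\begin{equation}\label{eq-short}
v=(a/\sqrt s,\,b,\,\s),\qquad|a|\leq M,\quad|b|\leq M/R,\quad\s\in\Omega .
\end{equation}
We call such a vector \emph{short} for $B_s$.

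Let $r\geq2$, $a\neq0$ and $b=\e\beta\neq0$, with $\e=|b|$. Let $\beta^*$ be the unit vector with $\omega(\beta^*,\beta)=1$. Let $z\mapsto z_\beta$ be a symplectic isometry from $\R^{2r-4}$ onto the orthogonal complement of $\beta$ and $\beta^*$ in $\R^{2r-2}$. Choose $g_\s$, from a fixed compact subset of $\Sp_{2r}(\A')$, with last row $\s$. The map
\[\psi(p,z,w):=\Bigl(p,\ z_\beta-\frac{\omega(p,a)}{\e\sqrt s}\,\beta^*,\ (w,0,0)g_\s\Bigr)\]
preserves $\omega$, and $v^\perp=\psi(\A^{2r-2})\oplus\A v$. So, conditionally on $v\in\Lambda$, the lattice
\[\Lambda':=\{y\in\A^{2r-2}\mid\psi(y)\in\Lambda+\A v\}\]
is Haar random for $\Sp_{2r-2}$. We write $\PP_v$ for this conditional law. For $y\in\Lambda'$, the set of $t\in\A$ with $\psi(y)+tv\in\Lambda$ is a coset of $K$.

Fix symmetric neighbourhoods of zero $U_1\subset\A'$ and $U_2\subset\A'^{2r}$ with $U_1\Omega\subset U_2$ and $U_2+U_2\subset U$. Put $\tau=\min(1,R^2/(3M))$. Since $\A/K$ is compact, the pigeonhole principle gives an integer $J$ such that
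\begin{equation}\label{eq-dirichlet}
\text{every $t\in\A$ has a multiple }jt\in K+([-\tau,\tau]\times U_1)\text{ with }1\leq j\leq J.
\end{equation}
Choose a neighbourhood $U'$ of $0$ with $j(w,0,0)g_\s\in U_2$ for all $w\in U'$, $1\leq j\leq J$ and $\s\in\Omega$. Set
\begin{equation}\label{eq-u}
A':=A+M,\qquad R':=\frac R{3J},\qquad u:=s\min\Bigl(\frac1{4J^2},\frac{R'^2\e^2}{|a|^2}\Bigr),\qquad B'_u:=B_u(A',R',U').
\end{equation}
By \eqref{eq-short} we have $u\gg\e^2s$. Note that $J$, $A'$ and $U'$ do not depend on $R$ once $R^2\geq3M$.

\begin{lem}\label{lem-lift}
Let $s$ be large and let $v\in\Lambda$ be short. If $\Lambda$ misses $B_s$, then $\Lambda'$ misses $B'_u$.
\end{lem}

\begin{proof}
Suppose that $y=(p,z,w)\in\Lambda'\cap B'_u$. By \eqref{eq-dirichlet}, $\Lambda$ contains a vector $j\psi(y)+tv$ with $1\leq j\leq J$ and $t\in[-\tau,\tau]\times U_1$. We check that this vector lies in $B_s$.

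Its first component is within $M/\sqrt s$ of $jp$. So that component has norm less than $J\sqrt u+M/\sqrt s<\sqrt s$, and its distance from $\R^2\setminus Q$ exceeds $A'/\sqrt u-M/\sqrt s\geq A/\sqrt s$. The second component has norm less than
\[JR'+\frac{J\sqrt u\,|a|}{\e\sqrt s}+\frac{\tau M}R\leq R.\]
The third component lies in $U_2+U_2\subset U$.
\end{proof}

\begin{prop}\label{prop-sp-upper}
For all $A$, $R$ and $U$ we have $\Phi(B_s)\ll s^{-r}(\log s)^{r-1}$ as $s\to\infty$. If $R\geq R_0(Q,A,U)$, then $\Phi(B_s)\ll s^{-r}$.
\end{prop}

\begin{proof}
For $r=1$ the first bound follows from \eqref{eq-short} and \eqref{eq-siegel}. For $r\geq2$, Lemma~\ref{lem-lift} and induction give
\[\Phi(B_s)\ll\frac1s\int_0^{M/R}\e^{2r-3}\,\frac{\log^{r-2}(2+\e^2s)}{(1+\e^2s)^{r-1}}\,d\e\ll s^{-r}(\log s)^{r-1}.\]

For the second bound we prove the following statement by induction on $r$. If $R\geq R_0$ and $s$ is large, then for all Borel sets $Y\subset\{|a|\leq M\}$,
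\begin{equation}\label{eq-refined}
\PP(\Lambda\text{ misses $B_s$ and contains a short vector with }a\in Y)\ll\vol(Y)^{1/2}s^{-r}.
\end{equation}
For $r=1$ this follows from \eqref{eq-siegel}. Let $r\geq2$, and take $R_0$ so large that \eqref{eq-refined} is available for $B'_u$. It suffices to find a constant $u_0$ such that every short $v$ with $\e^2s\geq u_0$ satisfies
\begin{equation}\label{eq-gain}
\PP_v(\Lambda\cap B_s=\emptyset)\ll\min(1,\e/|a|)^{1/2}\,(\e^2s)^{-(r-1)}.
\end{equation}
Indeed, integrate \eqref{eq-gain} against $s^{-1}\e^{2r-3}d\e$, using the trivial bound where $\e^2s<u_0$. The result is $O\bigl(s^{-r}(1+\bigl|\log|a|\bigr|)\bigr)$. Integrating over $Y$ and applying the Cauchy--Schwarz inequality gives \eqref{eq-refined}.

If the minimum in \eqref{eq-u} is attained by its first term, then $\e\gg|a|$, and \eqref{eq-gain} follows from Lemma~\ref{lem-lift} and the induction hypothesis. So assume that $\sqrt u=R'\e\sqrt s/|a|$, and suppose that $\Lambda$ misses $B_s$. Then $\Lambda'$ misses $B'_u$. If $u_0$ is large, $\Lambda'$ therefore contains a vector $v'=(a'/\sqrt u,b',\s')$ which is short for $B'_u$. We claim that
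\begin{equation}\label{eq-strip}
\dist(a',\R a)\ll\sqrt{u/s}=R'\e/|a| .
\end{equation}
Applying \eqref{eq-refined} to $\Lambda'$, with $Y$ given by this strip, then proves \eqref{eq-gain}.

In the proof of \eqref{eq-strip}, the implied constants do not depend on $R$. Choose a unit vector $q\in Q$ whose distances from $\partial Q$ and from $\R a$ are both $\gg1$. There are $t_0,\lambda\in\R$ with
\[\frac{a'}{\sqrt u}+t_0\frac a{\sqrt s}=\frac{\lambda q}{\sqrt u},\qquad\dist(a',\R a)\leq|\lambda|\ll1 .\]
It follows that $|t_0|\e\ll\e\sqrt s/(|a|\sqrt u)=1/R'$.

Since $K$ is dense in $\A'$, we can fix $\alpha\in K^\times$ with $\alpha(\s',0,0)g_\s\in U_2$ for all $\s\in\Omega_{2r}$ and $\s'\in\Omega_{2r-2}$. Density of $K$ in $\A'$ and compactness of $\A/K$ also show that every coset of $K$ meets the product of $U_1$ with any sufficiently long interval. So $\Lambda$ contains a vector $x=\alpha\psi(v')+tv$, where $t$ has real part $\alpha t_0+O(1)$ and $\A'$-part in $U_1$.

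The third component of $\pm x$ lies in $U$. The second component has norm
\[\ll|b'|+\frac{|a|}{\sqrt u\,\e\sqrt s}+\frac1{R'}+\e\ll1+\frac{R'}u .\]
This is less than $R$ if we choose first $R_0$ and then $u_0$ sufficiently large. The first component of $x$ is $\alpha\lambda q/\sqrt u+O(1/\sqrt s)$, and its norm is less than $\sqrt s$. Neither $x$ nor $-x$ lies in $B_s$, so both must violate the condition on the distance from $\R^2\setminus Q$. This forces $|\lambda|/\sqrt u\ll1/\sqrt s$, which proves \eqref{eq-strip}.
\end{proof}

\subsection{Symplectic type: lower bounds}

Let $V$ be a bounded neighbourhood of $0$ in $\R^{2r-2}\times\A'^{2r}$. For $\delta>0$ let
\[\Delta_s^\delta:=\{(x,y)\in\R^2\mid0<x<\delta,\ |y|<sx\}.\]

\begin{prop}\label{prop-sp-lower}
\begin{enumerate}
\item[(a)] There is $L>1$ such that $\Phi(\Delta^1_s\times V)-\Phi(\Delta^1_{Ls}\times V)\gg s^{-r}$ for all large $s$.
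\item[(b)] For every compact $U^*\subset\A'^{2r}$ there is $\delta>0$ with the following property. If $V\subset\{|z|<\delta\}\times U^*$, then $\Phi(\Delta_s^\delta\times V)\gg s^{-r}(\log s)^{r-1}$ for all large $s$.
\end{enumerate}
\end{prop}

\begin{proof}
In both parts we consider $\Lambda=K^{2r}g$, with $g$ in a small neighbourhood of some $g_0\in\bG(\A)$ that injects into $\bG(K)\backslash\bG(\A)$. The rows of $g$ form a symplectic $K$-basis $v_1^*,v_1,\dots,v_r^*,v_r$ of $\Lambda$, with $\omega(v_i^*,v_i)=1$. Let $x(\cdot)$ and $y(\cdot)$ be the first two real coordinates. Let $e=(0,1,0,\dots,0)\in\R^{2r}$, so that $x(\cdot)=\omega(\cdot,e)$. At the real place write
\[e=\sum_i(\eta_iv_i+\chi_iv_i^*).\]
A lattice vector $\lambda=\sum_i(c_iv_i+d_iv_i^*)$, with $c_i,d_i\in K$, then satisfies
\begin{equation}\label{eq-x}
x(\lambda)=\sum_i(d_i\eta_i-c_i\chi_i).
\end{equation}
The group $\Sp_{2r}(\R)$ is transitive on non-zero vectors, so the map from the real part of $g$ to $(\eta,\chi)$ is a submersion. Hence the image of Haar measure on our neighbourhood dominates a positive multiple of Lebesgue measure near the value of $(\eta,\chi)$ at $g_0$.

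If $\lambda\in\R^2\times V$, then the $\A'$-parts of the $c_i$ and $d_i$ lie in a fixed compact set. So there is $\kappa>0$ such that
\begin{equation}\label{eq-discrete}
\text{each of the numbers $c_i$, $d_i$ is $0$ or has absolute value at least }\kappa .
\end{equation}
The number $\kappa$ depends only on compact sets containing the $\A'$-parts of $V$ and of $g$.

\medskip
(a) Choose the $\A'$-part of $g_0$ so that the $\A'$-part of $v_1$ is close to $0$. This fixes $\kappa$. Next choose the real part of $g_0$ so that $v_1,\dots,v_r$ are very short, span a Lagrangian subspace containing $e$, and have $y(v_1),\dots,y(v_r)$ linearly independent over $K$. Then $\chi=0$ at $g_0$, and $-v_1\in\R^2\times V$ for $g$ near $g_0$. For a small $\gamma>0$, consider those $g$ for which
\[\gamma/(2s)\leq\chi_i\leq\gamma/s\qquad(1\leq i\leq r).\]
They have measure $\gg s^{-r}$.

Suppose that $\lambda\in\Delta_s^1\times V$. Since $x(v_i)=-\chi_i$ and $|y(\lambda)|<s$, we have
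\[|d_i|=|\omega(\lambda,v_i)|\ll_V|v_i|+\gamma .\]
This is less than $\kappa$, so all $d_i$ vanish. By \eqref{eq-x},
\[|y(\lambda)|<s\,x(\lambda)\leq\gamma\sum_i|c_i| .\]
On the other hand $\sum_i|c_i|\ll1+|y(\lambda)|$, because the other real coordinates of $\lambda$ are bounded. So for small $\gamma$ the vector $(c_i)$ lies in a finite subset of $K^r$ which is independent of $\gamma$, $s$ and $g$, and $|y(\lambda)|\ll\gamma$. We shrink the neighbourhood of $g_0$ so that $|\sum_ic_iy(v_i)|$ is bounded below on the non-zero elements of this finite set, and then take $\gamma$ small. It follows that $\lambda=0$, which is impossible since $x(\lambda)>0$.

Thus $\Lambda$ misses $\Delta_s^1\times V$. But $|y(v_1)|\leq1$ and $x(-v_1)=\chi_1$, so $-v_1\in\Delta^1_{Ls}\times V$ when $L>2/\gamma$. This proves (a).

\medskip
(b) Take $g_0=1$. Then $e=v_1$ at $g_0$, and $\kappa$ depends only on $U^*$. For a small fixed $\gamma>0$, consider those $g$ for which
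\[|\eta_1-1|\leq\gamma,\qquad\gamma\geq\eta_2\geq\dots\geq\eta_r\geq s^{-1/2},\qquad\frac1{4r}\leq s\eta_i\chi_i\leq\frac1{2r}\quad(1\leq i\leq r).\]
Their measure is $\gg s^{-r}\int\prod_i d\eta_i/\eta_i\gg s^{-r}(\log s)^{r-1}$. Note that $\chi_i\leq s^{-1/2}\leq\eta_r$ for all $i$, and that $\chi_i\ll\chi_j$ for $i\leq j$.

Suppose that $\lambda\in\Delta_s^\delta\times V$, and write $x=x(\lambda)$ and $y=y(\lambda)$. The real part of $\lambda$ is $ye+O(\delta)$, so
\begin{equation}\label{eq-cd}
c_i=y\eta_i+O(\delta),\qquad d_i=y\chi_i+O(\delta).
\end{equation}
Here and below the implied constants depend only on $r$. We take $\delta$ so small that, by \eqref{eq-discrete}, a coefficient which is $O(\delta)$ must vanish.

Since $|y|<s\delta$, we have $d_1=O(\delta)$, so $d_1=0$. Suppose that $d_1=\dots=d_j=0$ for some $j<r$. By \eqref{eq-cd}, the terms of \eqref{eq-x} with $i\leq j$ equal $-y\eta_i\chi_i+O(\delta\chi_i)$, and the other terms are $O(\delta\eta_i)$. Hence
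\[\frac{|y|}s<x\leq\frac{|y|}{2s}+O(\delta\eta_{j+1}).\]
So $|y|\ll s\delta\eta_{j+1}$, which gives $d_{j+1}=O(\delta)$ and thus $d_{j+1}=0$. Therefore all $d_i$ vanish.

Now suppose that $c_i=0$ for all $i>j$, starting with $j=r$. The same formulas give
\[\frac{|y|}s<x\leq\frac{|y|}{2s}+O(\delta\chi_j).\]
So $|y|\ll\delta/\eta_j$, which gives $c_j=O(\delta)$ and thus $c_j=0$. We arrive at $\lambda=0$, which is again impossible. Hence $\Lambda$ misses $\Delta_s^\delta\times V$.
\end{proof}

\section{Asymptotics of the limiting gap distribution}\label{sec-F}

From now on $d=2$.

\subsection{The constant for $K=\Q$}

\begin{prop}\label{prop-constant}
Suppose that $\mc P$ has linear type, that $K=\Q$ and $m\geq1$, and that $\mc W$ is star-shaped. Then
\[c(Z)=\frac{\mc J(\mc W)}{m!\,((m+1)!)^2\,\zeta(2)\cdots\zeta(n)}\Bigl(\frac{\vol\mc W}{2\zeta(n)}\Bigr)^{m+1}.\]
\end{prop}

\begin{proof}
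Both sides are unchanged when the internal space is rescaled. So we may assume that $\mc L$ has covolume one, that $\mc M=\Z^n$, and that $\iota$ is the identity. By $\SL_2(\R)$-invariance we may take $Q$ to be the positive quadrant.

Consider any wedge $C$ in $\A^{m+2}$, where now $m\geq0$, with finite part $\widehat\Z^{m+2}$ and with projection to $\R^2$ equal to $\{p\in Q\mid p_1+p_2<h\}$. Let $W=\{z\mid\rho(0,z)<1\}$. We claim that
\begin{equation}\label{eq-gamma}
c(C)=\frac{h^{-2(m+1)}\mc J(W)}{m!\,((m+1)!)^2\,\zeta(2)\cdots\zeta(m+2)} .
\end{equation}
Take $\Omega$ to consist of primitive vectors of $\widehat\Z^{m+2}$, one from each pair $\pm\s$. It has measure $1/(2\zeta(m+2))$. The condition defining $\mc E(C)$ says that $a\cdot p$ is never an integer on $C$. Thus
\[\mc E(C)=\{a\in\pm Q^+\mid|a_1|,|a_2|\leq1/h\}\times\Omega .\]
For $m=0$, \eqref{eq-c0} now gives $c(C)=h^{-2}/\zeta(2)$, as claimed.

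Let $m\geq1$ and $a\in\pm Q^+$. The map $p_i\mapsto|a_i|p_i$ takes $C^{a,\beta,\s}$ to a wedge of the same kind, with parameters $h_W(\mp\beta)$ and $W\cap\beta^\perp$. By Proposition~\ref{prop-asymp} and $\SL_2(\R)$-invariance, $c(C^{a,\beta,\s})$ is $|a_1a_2|^m$ times the constant of that wedge. Since
\[\int_{\mc E(C)}|a_1a_2|^m\,da\,d\s=\frac{h^{-2(m+1)}}{(m+1)^2\,\zeta(m+2)},\]
formula \eqref{eq-gamma} follows from \eqref{eq-c2} by induction.

For $C=Z$ we have $h^2=2/\theta(\widehat{\mc P})$. For almost every $\mc L'\in X$, no two independent lattice vectors have parallel projections to $\R^2$. As $\mc W$ is star-shaped, the visible points of $\mc P(\mc W^\circ,\mc L')$ are then exactly those that come from primitive lattice vectors. Their intensity is $\vol(\mc W)/\zeta(n)$ by Siegel's formula, and it equals $\theta(\widehat{\mc P})$ by the Siegel--Veech formula in \cite[Section 4]{MSvis}. Inserting this in \eqref{eq-gamma} completes the proof.
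\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{thm-main}
The theorem stated in the introduction holds with $C_{\mc P}=r\,c(Z)$, where $Z$ is given by \eqref{eq-GPhi} and $c$ by \eqref{eq-c0} and \eqref{eq-c2}. In the setting of Proposition~\ref{prop-constant} it gives \eqref{eq-generic}.
\end{thm}

\begin{proof}
Since $F$ is non-increasing, \eqref{eq-FG} gives, for every $L>1$,
\begin{equation}\label{eq-mono}
\frac{G(s)-G(Ls)}{(L-1)s}\leq F(s)\leq\frac{G(s/L)-G(s)}{(1-1/L)s}.
\end{equation}
Let $\phi(s)=s^{-r}(\log s)^j$ for some $j\geq0$. Then \eqref{eq-mono} has three consequences.
\begin{itemize}
\item If $G\ll\phi$, then $F(s)\ll\phi(s)/s$. Take $L=2$.
\item If $G\asymp\phi$, then $F(s)\asymp\phi(s)/s$. Take $L$ so large that $G(Ls)\leq G(s)/2$ for all large $s$.
\item If $G\sim c\phi$, then $F(s)\sim rc\,\phi(s)/s$. Let $s\to\infty$ and then $L\to1$.
\end{itemize}
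Part (i) now follows from Theorem~\ref{thm-higher}. Formula \eqref{eq-generic} follows from Proposition~\ref{prop-constant}, where $r=m+1$.

Let $\mc P$ have symplectic type, and let $Q$ be the sector spanned by $\iota(\mathfrak C(1))$. The set $Z(s)$ contains $B_{\delta s}(0,R,U)$ for suitable fixed $\delta$, $R$ and $U$. So Proposition~\ref{prop-sp-upper} gives the upper bound in (ii). Next let $V=\iota(\mc W^\circ)\times\widehat{\mc M}$. By $\SL_2(\R)$-invariance, $\Phi(\Delta_s^\delta\times V)$ agrees with $G(s)$ up to a constant rescaling of $s$. So Proposition~\ref{prop-sp-lower}(a) and \eqref{eq-mono} give the lower bound in (ii).

Finally consider the window $t\mc W$. For $t\geq1$ we can keep $Q$ and $U$ fixed and take $R\gg t$. Hence, for large $t$, Proposition~\ref{prop-sp-upper} gives $G(s)\ll s^{-r}$, and so $F(s)\asymp s^{-r-1}$. For $t\leq1$ the corresponding set $V$ lies in $\{|z|\ll t\}\times U^*$, with $U^*$ fixed. Hence, for small $t$, Proposition~\ref{prop-sp-lower}(b) and the upper bound give $G(s)\asymp s^{-r}(\log s)^{r-1}$, and so $F(s)\asymp s^{-r-1}(\log s)^{r-1}$.
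\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$\A=\R\times\A'$ & adele ring of $K$ & Section 2.2\\
$B_s$ & sector without its margin, times a window & Section 3.3\\
$c(C)$ & leading constant of a wedge & \eqref{eq-c0}--\eqref{eq-c3}\\
$C(s)$ & $C$ dilated by $s^{1/d}$ in the coordinate $p$ & Section 2.2\\
$C^\e$, $C^{a,\beta,\s}$ & rescaled section of $C$, and its limit & \eqref{eq-section}, \eqref{eq-seclimit}\\
$\mc E(C)$ & forms that take no value in $K$ on $C$ & Section 3.2\\
$f_k(s)$ & order of decay in linear type & Section 3.1\\
$F(s)$, $G(s)$ & gap distribution and void probability & Section 2.1\\
$K$, $k$, $r$ & field, dimension over $K$, and rank & Section 1\\
$Q$, $Q^+$ & an open cone and its open dual & Section 3\\
$Z$ & adelic set with $G(s)=\Phi(Z(s))$ & \eqref{eq-GPhi}\\
$\Phi(C)$ & probability that a Haar random lattice misses $C$ & Section 2.2\\
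$\Omega$ & representatives of primitive vectors modulo $K^\times$ & Section 2.3
\end{tabular}
\end{center}

\end{document}
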